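\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dt}{\mathbf{D}^\top}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\beta^\star}
\newcommand{\bh}{\hat\beta}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\norms}[1]{\|#1\|_{[\lambda]}}

\title{A short proof of the sharp oracle inequality for Graph-Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec, Salmon and Vaiter obtained a sharp oracle inequality for Graph-Slope, an
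estimator that applies the ordered $\ell_1$ penalty to the differences of a signal
along the edges of a graph. We prove it from first principles in about one page.
The noise enters only through its distance to a fixed convex set, and Jensen's
inequality controls this distance without Gaussian isoperimetry. The remainder
term is misnormalized in the original statement. We prove the bound that the
original argument yields, with a smaller constant, and we give two examples showing
that the printed normalization cannot hold.
\end{abstract}

\tableofcontents

\section{Introduction}

A signal on a graph is often constant over large regions, with jumps across a few
edges. The classical way to denoise it is to penalize its total variation
\cite{ROF}, for which sharp oracle inequalities on general graphs were proved in
\cite{HR}. In sparse regression, the Slope estimator \cite{Bogdan} replaces the
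$\ell_1$ norm by an ordered $\ell_1$ norm, and so reaches the optimal rate without
knowledge of the sparsity \cite{SuCandes,BLT}. Graph-Slope, introduced by Bellec,
Salmon and Vaiter \cite{BSV}, combines the two ideas. Their main theorem says that
if the penalty dominates twice the noise with probability $1/2$, then an oracle
inequality with leading constant one holds at every confidence level.

The passage from probability $1/2$ to every confidence level originates in
\cite{BLT}. The shortest version we know is that of Bellec and Tsybakov \cite{BT},
who show that the error is a Lipschitz function of the noise. It bounds the error
rather than its square, and the leading constant one is lost on squaring. The
argument of \cite{BLT2} keeps this constant, but it requires a larger penalty and
treats three cases. The proof in \cite{BSV} keeps the constant and the penalty
level. It selects an oracle vector, builds two suprema over the sphere that depend
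on its sparsity, bounds the median of one of them, and adds a $\chi^2$ estimate by
a union bound. All three proofs invoke Gaussian concentration around the median,
which is derived from the Gaussian isoperimetric theorem.

We propose a proof that needs none of these devices. It rests on a single random
variable, the distance $d(\eps)$ from the noise to a convex set determined by the
penalty. First, an oracle inequality involving $d(\eps)$ holds for \emph{every}
noise vector. Second, the hypothesis is read as a lower bound on
$\E e^{-\mu d(\eps)}$, and an elementary rotation argument turns it into an upper
bound on $\E e^{\mu d(\eps)}$. The complete proof consists of the two steps below
Theorem~\ref{thm:main} and the few lines of Lemma~\ref{lem:rotation}.

The individual tools are known, and our contribution is this shorter route through
them. The use of first-order optimality to obtain leading constant one goes back to
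\cite{KLT}. Inequality \eqref{eq:sorted} is \cite[Lemma~A.1]{BLT}; see also the weak
decomposability of \cite{SvdG}. Lemma~\ref{lem:rotation} is due to Maurey and
Pisier \cite{Pisier}. Distances from the noise to a subdifferential are central in
\cite{OH}, and by duality $d(\eps)$ is the noise barrier of \cite{Bellec} for half
of the penalty. We prove everything that the theorem uses.

One caveat concerns the statement. As printed in \cite{BSV}, the inequality has two
normalization slips and is false. Section~\ref{sec:theory} explains the correction,
and Section~\ref{sec:examples} shows that both parts of it are necessary.

\subsection{Model and notation}

Throughout, $\mathcal G$ is a connected graph with $n\ge2$ vertices and $p$ edges,
and $[p]=\{1,\dots,p\}$. Its incidence matrix $\Dt\in\R^{p\times n}$ maps $\beta$ to
the differences $\beta_i-\beta_j$ along the edges $\{i,j\}$, $i<j$. By
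connectedness, $\ker\Dt$ is spanned by $\one=(1,\dots,1)^\top$. We observe
\[
  y=\bs+\eps,\qquad \eps\sim\mathcal N(0,\sigma^2\mathrm{Id}_n),
\]
where $\bs\in\R^n$ is unknown and $\sigma>0$.

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_0$ for the number of
nonzero coordinates, and $\bar v$ for the average of the coordinates of $v$. If
$\D^\dagger$ is the Moore--Penrose pseudo-inverse of $\D$, then $\D\D^\dagger$ is the
orthogonal projection onto $\one^\perp$ and $\D^\dagger\one=0$. Therefore
\begin{equation}\label{eq:split}
  \eps=\D\D^\dagger\eps+Z\,\one/\sqrt n,
  \qquad\text{where } Z=\sqrt n\,\bar\eps\sim\mathcal N(0,\sigma^2)
  \text{ is independent of }\D^\dagger\eps .
\end{equation}

\subsection{The Graph-Slope estimator}

Fix weights $\lambda_1\ge\dots\ge\lambda_p\ge0$ with $\lambda_1>0$. For $u\in\R^p$,
let $|u|_1^\downarrow\ge\dots\ge|u|_p^\downarrow$ be the absolute values of its
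coordinates, sorted. The ordered $\ell_1$ norm is
\begin{equation}\label{eq:norm}
  \norms{u}=\sum_{j=1}^p\lambda_j|u|_j^\downarrow
  =\max_{\tau}\sum_{j=1}^p\lambda_j|u_{\tau(j)}|,
\end{equation}
where $\tau$ ranges over the permutations of $[p]$. Its dual norm is
$\norms{w}^*=\max\{w^\top u:\norms{u}\le1\}$. The Graph-Slope estimator is
\[
  \bh=\operatorname*{arg\,min}_{\beta\in\R^n}\
  \frac1{2n}\norm{y-\beta}^2+\norms{\Dt\beta}.
\]
First-order optimality says that $y-\bh$ is a subgradient of $n\norms{\Dt\cdot}$ at
$\bh$, that is,
\begin{equation}\label{eq:opt}
  (\bh-y)^\top(\bh-\beta)\le n\norms{\Dt\beta}-n\norms{\Dt\bh}
  \qquad\text{for all }\beta\in\R^n .
\end{equation}

\section{Theoretical guarantees: the oracle inequality and its proof}
\label{sec:theory}

For $s\in[p]$, set as in \cite{BSV}
\[
  \Lambda(\lambda,s)=\Big(\sum_{j=1}^s\lambda_j^2\Big)^{1/2},
  \qquad
  \kappa(s)=\inf\Big\{\frac{\norm{v}}{\norm{\Dt v}}:\
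  3\Lambda(\lambda,s)\norm{\Dt v}>\sum_{j=s+1}^p\lambda_j|\Dt v|_j^\downarrow\Big\}.
\]
The compatibility factor $\kappa(s)$ is positive, since it is at least the inverse
of the operator norm of $\D$. It equals $+\infty$ if the set above is empty.

\begin{thm}\label{thm:main}
Suppose that the event
$\Omega=\{\frac1n\norms{\D^\dagger\eps}^*\le\frac12\}$ satisfies
$\Prob(\Omega)\ge1/2$. Then for each $\delta\in(0,1)$, with probability at least
$1-2\delta$,
\begin{equation}\label{eq:main}
  \frac1n\norm{\bh-\bs}^2\le
  \inf_{\substack{s\in[p],\ \beta\in\R^n\\ \norm{\Dt\beta}_0\le s}}
  \left[\frac1n\norm{\beta-\bs}^2
  +\frac1n\Big(\frac{3n\Lambda(\lambda,s)}{2\kappa(s)}
  +\sigma+\frac\pi2\,\sigma\sqrt{2\log(1/\delta)}\Big)^2\right].
\end{equation}
\end{thm}

\begin{proof}
Let $d:\R^n\to\R$ be the Euclidean distance to the compact set
\[
  C=\{\D w:\ \norms{w}^*\le n/2\}.
\]

\emph{Step 1: a bound for every noise vector.}
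Take $s$ and $\beta$ with $\norm{\Dt\beta}_0\le s$, and put
\[
  v=\bh-\beta,\quad x=\Dt\beta,\quad u=\Dt v,\quad
  \Lambda=\Lambda(\lambda,s),\quad T=\sum_{j>s}\lambda_j|u|_j^\downarrow .
\]
Number the edges so that $|x_1|\ge\dots\ge|x_s|$, $x_j=0$ for $j>s$, and
$|u_{s+1}|\ge\dots\ge|u_p|$. For $j>s$, at most $j-1$ coordinates of $u$ exceed
$|u_j|$ in absolute value, so $|u_j|\ge|u|_j^\downarrow$. By \eqref{eq:norm} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sorted}
  \norms{x+u}\ge\sum_{j\le s}\lambda_j(|x_j|-|u_j|)+\sum_{j>s}\lambda_j|u_j|
  \ge\norms{x}-\Lambda\norm{u}+T .
\end{equation}
Let $\D w$, with $\norms{w}^*\le n/2$, be a point of $C$ nearest to $\eps$. Since
$\norms{u}\le\Lambda\norm{u}+T$,
\begin{equation}\label{eq:noise}
  \eps^\top v=(\eps-\D w)^\top v+w^\top u
  \le d(\eps)\norm{v}+\frac n2(\Lambda\norm{u}+T).
\end{equation}
Now $\bh-\bs=\eps+(\bh-y)$, so \eqref{eq:opt}, \eqref{eq:sorted} and
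\eqref{eq:noise} give
\[
  (\bh-\bs)^\top v\le d(\eps)\norm{v}+\frac n2(3\Lambda\norm{u}-T)\le R\norm{v},
  \qquad R=\frac{3n\Lambda}{2\kappa(s)}+d(\eps).
\]
The last inequality holds because $\norm{u}\le\norm{v}/\kappa(s)$ whenever
$3\Lambda\norm{u}>T$. Hence
\begin{equation}\label{eq:pathwise}
  \norm{\bh-\bs}^2-\norm{\beta-\bs}^2=2(\bh-\bs)^\top v-\norm{v}^2
  \le2R\norm{v}-\norm{v}^2\le R^2 .
\end{equation}

\emph{Step 2: the tail of $d(\eps)$.}
On $\Omega$ the vector $\D\D^\dagger\eps$ lies in $C$, so $d(\eps)\le|Z|$ by
\eqref{eq:split}. As $Z$ is independent of $\Omega$ and $\E|Z|\le\sigma$, Jensen's
inequality gives, for $\mu>0$,
\[
  \E e^{-\mu d(\eps)}\ge\Prob(\Omega)\,\E e^{-\mu|Z|}\ge\tfrac12e^{-\mu\sigma}.
\]
A distance function is $1$-Lipschitz, so Lemma~\ref{lem:rotation} yields
$\E e^{\mu(d(\eps)-\sigma)}\le2e^{\pi^2\sigma^2\mu^2/8}$. For $t>0$, Markov's
inequality with $\mu=4t/(\pi\sigma)^2$ then gives
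\[
  \Prob\big(d(\eps)>\sigma+t\big)\le2e^{-2t^2/(\pi\sigma)^2}.
\]
The right-hand side equals $2\delta$ for
$t=\frac\pi2\sigma\sqrt{2\log(1/\delta)}$. On the event $d(\eps)\le\sigma+t$,
inequality \eqref{eq:pathwise} for all $s$ and $\beta$ implies \eqref{eq:main}.
\end{proof}

Let us compare \eqref{eq:main} with \cite{BSV}. The hypothesis, the compatibility
factor and the probability are the same. The remainder term established by the
proof given there is
\begin{equation}\label{eq:proved}
  \frac1n\Big(\frac{3n\Lambda(\lambda,s)}{2\kappa(s)}
  +\sigma+2\sigma\sqrt{2\log(1/\delta)}\Big)^2 .
\end{equation}
Since $\pi/2<2$, Theorem~\ref{thm:main} implies that result. The remainder term
printed in the statement (arXiv:1706.06977) is instead
\begin{equation}\label{eq:printed}
  \frac1{2n}\Big(\frac{3n\Lambda(\lambda,s)}{2\kappa(s)}
  +\frac{\sigma+2\sigma\sqrt{2\log(1/\delta)}}{\sqrt n}\Big)^2 .
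\end{equation}
Section~\ref{sec:examples} shows that neither the division by $\sqrt n$ nor the
extra factor $1/2$ can be kept.

For the explicit weights of \cite{BSV}, the theorem takes the following form. Let
$\rho(\mathcal G)$ be the largest Euclidean norm of a row of $\D^\dagger$.

\begin{cor}
Let $n\lambda_j=8\sigma\rho(\mathcal G)\sqrt{\log(2p/j)}$ for $j\in[p]$. Then for each
$\delta\in(0,1)$, with probability at least $1-2\delta$,
\[
  \frac1n\norm{\bh-\bs}^2\le
  \inf_{\substack{s\in[p],\ \beta\in\R^n\\ \norm{\Dt\beta}_0\le s}}
  \left[\frac1n\norm{\beta-\bs}^2+\frac{\sigma^2}n
  \Big(\frac{12\rho(\mathcal G)\sqrt{s\log(2ep/s)}}{\kappa(s)}
  +1+\frac\pi2\sqrt{2\log(1/\delta)}\Big)^2\right].
\]
\end{cor}

\begin{proof}
We check the hypothesis in the manner of \cite[Appendix~E]{BLT}. The coordinates of
$g=\D^\dagger\eps$ are centered Gaussian variables with variance at most
$V=\sigma^2\rho(\mathcal G)^2$, so $\E e^{g_j^2/(4V)}\le\sqrt2$. By Markov's
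inequality, $\sum_je^{g_j^2/(4V)}\le2\sqrt2\,p$ with probability at least $1/2$. On
this event, for every $j$,
\[
  e^{(|g|_j^\downarrow)^2/(4V)}\le2\sqrt2\,p/j\le(2p/j)^{3/2},
  \qquad\text{so that}\qquad |g|_j^\downarrow\le n\lambda_j/2 .
\]
Then $g^\top a\le\sum_j|g|_j^\downarrow|a|_j^\downarrow\le\frac n2\norms{a}$ for all
$a\in\R^p$, and $\Omega$ holds. Finally, $s!\ge(s/e)^s$ gives
$\sum_{j\le s}\log(2p/j)\le s\log(2ep/s)$.
\end{proof}

\begin{rem}
The event constructed in Step~2 does not depend on $\bs$, so \eqref{eq:main} holds
on it for all signals at once. Step~1 uses no assumption on the law of the noise.
\end{rem}

\section{Counterexamples: normalization of the remainder}
\label{sec:examples}

This section plays no role in the proof of Theorem~\ref{thm:main}. It shows that
each of the two differences between \eqref{eq:proved} and \eqref{eq:printed} makes
the inequality false on its own.

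\paragraph{Example on an arbitrary graph: the division by $\sqrt n$.}
Take $\bs=0$ and any weights with $\Prob(\Omega)\ge1/2$; large equal weights will
do. The penalty is unchanged when a constant is added to $\beta$, so $\bh$ and $y$
have the same average, and $\norm{\bh-\bs}\ge|Z|$. Suppose that the oracle inequality
held with remainder \eqref{eq:printed}, even with $c/n$ in place of $1/(2n)$.
Choosing $\beta=0$ and $s=1$, we would get
\[
  \Prob\Big(|Z|>a+\sigma\sqrt{8c\log(1/\delta)/n}\Big)\le2\delta
  \qquad\text{for all }\delta\in(0,1),
\]
with $a$ independent of $\delta$. The left-hand side is $\delta^{4c/n+o(1)}$ as
$\delta\to0$, which is a contradiction if $n>4c$. In particular, the printed
inequality fails on every connected graph with at least three vertices.

\paragraph{Example on the complete graph: the factor $1/2$.}
Let $\mathcal G$ be complete, $\sigma=1$, $\delta=1/4$, and let $n\to\infty$. Here
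$\D\Dt=n\,\mathrm{Id}_n-\one\one^\top$, so $\D^\dagger=\Dt/n$ has operator norm
$n^{-1/2}$ and $\kappa(p)=n^{-1/2}$. The vector $g=\D^\dagger\eps$ satisfies
$\E\norm{g}^2\le1$. Define non-increasing weights by
\[
  \frac n2\lambda_j=\E|g|_j^\downarrow+n^{-1/4}\big(\sqrt j-\sqrt{j-1}\big).
\]
The sum $S_k=\sum_{j\le k}|g|_j^\downarrow$ is a $\sqrt{k/n}$-Lipschitz function of
$\eps$. By \eqref{eq:tail} and a union bound, with probability at least
$1-pe^{-2\sqrt n/\pi^2}$ we have
\[
  S_k\le\E S_k+n^{-1/4}\sqrt k=\frac n2\sum_{j\le k}\lambda_j
  \qquad\text{for all }k\in[p].
\]
On this event, summation by parts gives
$\sum_j|g|_j^\downarrow|a|_j^\downarrow\le\frac n2\norms{a}$ for all $a\in\R^p$.
Hence $\Prob(\Omega)\to1$. Moreover,
$\frac n2\Lambda(\lambda,p)\le1+n^{-1/4}\sqrt{1+\log p}$. Taking $s=p$ and
$\beta=\bs$, an oracle inequality with \emph{half} of the remainder
\eqref{eq:proved} would give, for every $\bs$,
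\begin{equation}\label{eq:false}
  \frac1n\norm{\bh-\bs}^2\le\frac92+o(1)
  \qquad\text{with probability at least }1/2 .
\end{equation}

We contradict this with a large signal, in the spirit of \cite{Bellec}. The set
$K=2C$ has support function $n\norms{\Dt\cdot}$. By Moreau's decomposition,
$\bh=y-q$, where $q$ is the Euclidean projection of $y$ onto $K$. Let $z$ be a point
of $K$ of maximal norm. On $\Omega$ we have $2(\eps-\bar\eps\one)\in K$, so the law
of large numbers gives $\norm{z}^2\ge(4-o(1))n$. Choose $\bs=nz$. From
$\norm{q}\le\norm{z}$ and $(y-q)^\top(z-q)\le0$ we obtain
\[
  \frac n2\norm{z-q}^2\le n\,z^\top(z-q)\le(q-\eps)^\top(z-q)
  \le(\norm{z}+\norm{\eps})\norm{z-q}.
\]
Thus $\norm{z-q}\le2(\norm{z}+\norm{\eps})/n$. Since $\bh-\bs=\eps-q$ and
$z^\top\eps\sim\mathcal N(0,\norm{z}^2)$,
\[
  \norm{\bh-\bs}^2=(1+o_\Prob(1))\,(n+\norm{z}^2)\ge(5-o_\Prob(1))\,n,
\]
which contradicts \eqref{eq:false}.

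\appendix
\section{Preliminary lemma}

\begin{lem}[Maurey--Pisier \cite{Pisier}]\label{lem:rotation}
If $f:\R^n\to\R$ is $1$-Lipschitz and $\mu>0$, then
\[
  \E e^{\mu f(\eps)}\;\E e^{-\mu f(\eps)}\le e^{\pi^2\sigma^2\mu^2/8}.
\]
\end{lem}

\begin{proof}
By mollification, $f$ is a uniform limit of smooth $1$-Lipschitz functions, so we
may assume that it is smooth. Let $\eps'$ be an independent copy of $\eps$, and put
$\eps_\theta=\eps\sin\theta+\eps'\cos\theta$. For each $\theta$, the pair formed by
$\eps_\theta$ and its derivative $\dot\eps_\theta=\eps\cos\theta-\eps'\sin\theta$ has
the law of $(\eps,\eps')$. Since
$f(\eps)-f(\eps')=\int_0^{\pi/2}\nabla f(\eps_\theta)^\top\dot\eps_\theta\,d\theta$,
Jensen's inequality gives
\[
  \E e^{\mu(f(\eps)-f(\eps'))}
  \le\frac2\pi\int_0^{\pi/2}
     \E e^{\frac{\pi\mu}2\nabla f(\eps_\theta)^\top\dot\eps_\theta}\,d\theta
  =\E e^{\pi^2\sigma^2\mu^2\norm{\nabla f(\eps)}^2/8}
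  \le e^{\pi^2\sigma^2\mu^2/8}. \qedhere
\]
\end{proof}

Section~\ref{sec:examples} uses the following consequence, obtained from
$\E e^{-\mu f(\eps)}\ge e^{-\mu\E f(\eps)}$ and Markov's inequality:
\begin{equation}\label{eq:tail}
  \Prob\big(f(\eps)>\E f(\eps)+t\big)\le e^{-2t^2/(\pi\sigma)^2},\qquad t>0 .
\end{equation}

\begin{thebibliography}{99}

\bibitem{Bellec} P.~C. Bellec.
The noise barrier and the large signal bias of the Lasso and other convex
estimators. arXiv:1804.01230.

\bibitem{BLT} P.~C. Bellec, G.~Lecu\'e and A.~B. Tsybakov.
Slope meets Lasso: improved oracle bounds and optimality.
\emph{Ann. Statist.} 46, 2018. arXiv:1605.08651.

\bibitem{BLT2} P.~C. Bellec, G.~Lecu\'e and A.~B. Tsybakov.
Towards the study of least squares estimators with convex penalty.
arXiv:1701.09120.

\bibitem{BSV} P.~C. Bellec, J.~Salmon and S.~Vaiter.
A sharp oracle inequality for Graph-Slope.
\emph{Electron. J. Stat.} 11, 2017. arXiv:1706.06977.

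\bibitem{BT} P.~C. Bellec and A.~B. Tsybakov.
Bounds on the prediction error of penalized least squares estimators with convex
penalty. arXiv:1609.06675.

\bibitem{Bogdan} M.~Bogdan, E.~van den Berg, C.~Sabatti, W.~Su and E.~J. Cand\`es.
SLOPE---adaptive variable selection via convex optimization.
\emph{Ann. Appl. Stat.} 9, 2015.

\bibitem{HR} J.-C. H\"utter and P.~Rigollet.
Optimal rates for total variation denoising.
\emph{Conference on Learning Theory}, 2016. arXiv:1603.09388.

\bibitem{KLT} V.~Koltchinskii, K.~Lounici and A.~B. Tsybakov.
Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion.
\emph{Ann. Statist.} 39, 2011.

\bibitem{OH} S.~Oymak and B.~Hassibi.
Sharp MSE bounds for proximal denoising.
\emph{Found. Comput. Math.} 16, 2016. arXiv:1305.2714.

\bibitem{Pisier} G.~Pisier.
Probabilistic methods in the geometry of Banach spaces.
In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

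\bibitem{ROF} L.~I. Rudin, S.~Osher and E.~Fatemi.
Nonlinear total variation based noise removal algorithms.
\emph{Physica D} 60, 1992.

\bibitem{SvdG} B.~Stucky and S.~van de Geer.
Sharp oracle inequalities for square root regularization.
\emph{J. Mach. Learn. Res.} 18, 2017. arXiv:1509.04093.

\bibitem{SuCandes} W.~Su and E.~J. Cand\`es.
SLOPE is adaptive to unknown sparsity and asymptotically minimax.
\emph{Ann. Statist.} 44, 2016.

\end{thebibliography}

\end{document}
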